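# A short proof of Léonard's formulas for the entropy along entropic interpolations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Léonard expressed the first two derivatives of the entropy along an entropic interpolation through two nonlinear operators. We obtain both formulas by expanding $(\partial_t+L)^n$, for $n=1,2$, on the single function $g\log g-g$. The computation is the same for every generator $L$, and the explicit formula on graphs is read off from the square of a matrix. On infinite graphs, a Cauchy–Schwarz inequality and a scaling argument justify the differentiations under the original hypotheses.

## 1. The theorem

Let $R$ be the law of a time-homogeneous Markov process $(X_t)_{0\le t\le1}$ on $\mathcal X$ with $\sigma$-finite stationary measure $m$. Write $P_t,L$ for its semigroup and generator, and $P_t^*,L^*$ for those of the reversed process. Thus $\int v\,P_tw\,dm=\int w\,P_t^*v\,dm$.

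Take nonnegative $f_0,g_1\in L^2(m)$ with $\int f_0\,P_1g_1\,dm=1$. The *entropic interpolation* $\mu_t$ is the law of $X_t$ under $f_0(X_0)g_1(X_1)R$. Since $X_0$ and $X_1$ are independent given $X_t$,
$$
\mu_t=f_tg_t\,m,\qquad f_t=P_t^*f_0,\qquad g_t=P_{1-t}g_1 .
$$
Put $\varphi_t=\log f_t$, $\psi_t=\log g_t$ and
$$
H(t)=H(\mu_t|m)=\int f_tg_t\log(f_tg_t)\,dm.
$$
With $\Gamma(v,w)=L(vw)-vLw-wLv$ and $Bu=e^{-u}Le^u$, Léonard's forward operators are
$$
\begin{aligned}
\Theta_1u&=e^{-u}\Gamma(e^u,u)-Bu+Lu,\\
\Theta_2u&=L\Theta_1u+e^{-u}\big[\Gamma(e^u,\Theta_1u)+\Gamma(e^u,u)Bu-\Gamma(e^uBu,u)\big].
\end{aligned}\tag{1}
$$
The backward operators $\Theta_1^*,\Theta_2^*$ are defined in the same way from $L^*$.

The main result of [L] is formula (2) below. It is stated there informally for a general process (Claim 2.7), and as a theorem in two settings (Theorems 3.5, 4.2 and 4.6).

**(M) Manifolds.** $\mathcal X$ is a compact connected Riemannian manifold without boundary, $m=e^{-V}\mathrm{vol}$ with $V\in C^4$, and
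$$L=\tfrac12(\Delta-\nabla V\cdot\nabla)+Z\cdot\nabla,$$
where $Z$ is a $C^3$ vector field with $\operatorname{div}(e^{-V}Z)=0$. Theorem 3.5 of [L] is the case $Z=0$ and $f_0,g_1\in C^2$.

**(G) Graphs.** The process is an irreducible random walk on a countable, locally finite graph. Its jump rates are $J_{xy}$, with $J_{xx}=0$. The total rates $J_x=\sum_yJ_{xy}$ are bounded, as are those of the reversed walk. The data satisfy $f_0,g_1\in L^1(m)\cap L^2(m)$.

Both settings are stable under time reversal.

**Theorem.**

(i) *In* (M), *$H$ is finite on $(0,1)$. In* (G), *it is either finite on $(0,1)$ or identically $+\infty$ there. When it is finite, it is $C^2$ on $(0,1)$, and*
$$
H'(t)=\int(\Theta_1\psi_t-\Theta_1^*\varphi_t)\,d\mu_t,\qquad
H''(t)=\int(\Theta_2\psi_t+\Theta_2^*\varphi_t)\,d\mu_t,\tag{2}
$$
*with absolutely convergent integrals.*

(ii) *In* (M), *$\Theta_1u=\frac12|\nabla u|^2$ and $\Theta_2u=\frac12\Gamma_2(u)$, where $\Gamma_2(u)=L\Gamma(u,u)-2\Gamma(u,Lu)$.*

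(iii) *In* (G), *write $u_{xy}=u(y)-u(x)$ and $h(a)=ae^a-e^a+1$. Then $\Theta_1u(x)=\sum_yJ_{xy}h(u_{xy})$ and*
$$
\begin{aligned}
\Theta_2u(x)={}&\Big(\sum_yJ_{xy}(e^{u_{xy}}-1)\Big)^2+\sum_yJ_{xy}(J_y-J_x)h(u_{xy})\\
&+\sum_{y,z}J_{xy}J_{yz}\big[2e^{u_{xy}}h(u_{yz})-h(u_{xz})\big].
\end{aligned}
$$

Finiteness of $H$ is presupposed in [L, §2], and (2) has no meaning without it. See Remark 1.

### Previous proofs

Léonard [L] uses the time-dependent generators of the conditioned process and the Hamilton–Jacobi–Bellman equations for $\varphi$ and $\psi$. He differentiates these generators in time, and obtains (iii) by a separate calculation. On infinite graphs he proves that $f_t(x)$ and $g_t(x)$ are smooth in $t$, but does not justify differentiating the infinite sum.

For diffusions, Conforti [C] gives a geometric proof and a proof by $\Gamma$-calculus. Gigli and Tamanini [GT] extend the formulas to $\mathrm{RCD}^*(K,N)$ spaces, which we do not consider. The shortest route I know for diffusions goes through the Bakry–Émery–Ledoux interpolation $P_t(g_t\log g_t)$, whose derivatives are classical and rest on the diffusion chain rule [BGL, §5.5]. Clerc, Conforti and Gentil [CCG, §4] connect it with entropic interpolations. Monmarché [M] develops such interpolations for general functionals.

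For graphs, the most direct proof I know is Samson's [S, Appendix B]. He splits the entropy into two halves and applies one differentiation identity twice, the second time to the nonlinear edge sum produced by the first. He assumes reversibility, bounded degree, upper and lower bounds on $m$ and on the rates, and finitely supported data.

### What is new

I take the splitting of the entropy and the semigroup interpolation from these works. The simplification has two parts.

1. **Expand $(\partial_t+L)^2$ before using the form of $L$.** The only nonlinear expression differentiated in time is then the scalar function $g\log g-g$. This gives a four-term formula for $\Theta_2$, valid for every generator. The proof of (2) uses no conditioned generator, Hamilton–Jacobi–Bellman equation, continuity equation or diffusion chain rule. Part (iii) requires no further differentiation.

2. **Use one elementary majorant on infinite graphs.** The bound $|\partial_t^jg_t|\le C\sqrt{g_tg_0}$, together with scaling, handles all of (G) without the additional assumptions of [S]. It also gives the dichotomy in (i). I know of no earlier complete proof in this generality.

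No result of the papers above is used. The only substantial outside input is textbook regularity for the linear heat equation on a compact manifold, stated in §4.

## 2. The computation

Let $\Phi(r)=r\log r-r$, with $\Phi(0)=0$. It is convex, $\Phi\ge-1$, and $\Phi'=\log$.

**Step 1: split the entropy.** Define
$$
\Lambda_t=P_t\Phi(g_t)-\Phi(g_0),\qquad
\Lambda_s^*=P_s^*\Phi(f_{1-s})-\Phi(f_1).
$$
Both are nonnegative by Jensen's inequality. Integrating the identity
$$fg\log(fg)=f\,\Phi(g)+g\,\Phi(f)+2fg$$
and using duality gives
$$
H(t)=c+\int f_0\Lambda_t\,dm+\int g_1\Lambda^*_{1-t}\,dm,\tag{3}
$$
where
$$c=2+\int f_0\Phi(g_0)\,dm+\int g_1\Phi(f_1)\,dm$$
does not depend on $t$. In (M) and (G) we have $f_0,g_1\in L^1(m)$. As $\Phi\ge-1$, Tonelli's theorem shows that (3) holds in $(-\infty,+\infty]$.

Time reversal exchanges the two integrals in (3), so it suffices to study the first.

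**Step 2: differentiate.** The product rule reads $\partial_t(P_tw_t)=P_t(\partial_t+L)w_t$. Hence
$$
\partial_t^n\Lambda_t=P_t(\partial_t+L)^n\Phi(g_t),\qquad n=1,2.\tag{4}
$$
Since $\partial_tg=-Lg$,
$$
\partial_t\Phi(g)=-\psi Lg,\qquad \partial_t^2\Phi(g)=\psi L^2g+\frac{(Lg)^2}{g}.
$$
Expanding $(\partial_t+L)^2=L^2+2L\partial_t+\partial_t^2$, we get
$$
\begin{aligned}
(\partial_t+L)\Phi(g)&=L\Phi(g)-\psi Lg,\\
(\partial_t+L)^2\Phi(g)&=L^2\Phi(g)-2L(\psi Lg)+\psi L^2g+\frac{(Lg)^2}{g}.
\end{aligned}\tag{5}
$$

**Step 3: recognise the operators.** *For any function $g=e^\psi$ (of class $C^4$ in* (M)*), the right-hand sides of* (5) *are $g\Theta_1\psi$ and $g\Theta_2\psi$.*

To see this, write out $\Gamma$ in (1). With $\theta=\Theta_1\psi$,
$$
g\theta=\Gamma(g,\psi)-Lg+gL\psi=L\Phi(g)-\psi Lg .
$$
Next, using $gL\theta+\Gamma(g,\theta)=L(g\theta)-\theta Lg$,
$$
\begin{aligned}
g\Theta_2\psi&=L(g\theta)+\Big(\frac{\Gamma(g,\psi)}g-\theta\Big)Lg-\Gamma(Lg,\psi)\\
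&=L(g\theta)+\Big(\frac{Lg}g-L\psi\Big)Lg-\Gamma(Lg,\psi)\\
&=L(g\theta)-L(\psi Lg)+\psi L^2g+\frac{(Lg)^2}g .
\end{aligned}
$$
Substituting the expression for $g\theta$ proves the claim.

**Conclusion.** Differentiating under the integral and using duality,
$$
\frac{d^n}{dt^n}\int f_0\Lambda_t\,dm=\int f_0\,P_t(g_t\Theta_n\psi_t)\,dm=\int\Theta_n\psi_t\,d\mu_t .\tag{6}
$$
By time reversal, the last integral in (3) has $n$-th derivative $(-1)^n\int\Theta_n^*\varphi_t\,d\mu_t$. This is (2).

On a finite graph, the proof of (i) is now complete. The form of $L$ was never used, so we have also obtained the general Claim 2.7 of [L], where regularity and integrability are taken for granted. For (M) and (G) it remains to justify (4) and (6), which is done in §4.

## 3. The explicit operators

**Proof of (ii).** This short check is as in [L]. Here $\Gamma(v,w)=\nabla v\cdot\nabla w$ and $Bu=Lu+\frac12|\nabla u|^2$, so $\Theta_1u=\frac12|\nabla u|^2$. The last two terms of $\Theta_2u$ in (1) add up to $-\nabla u\cdot\nabla Bu$. Therefore
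$$
\Theta_2u=L\Theta_1u+\nabla u\cdot\nabla(\Theta_1u-Bu)
=\tfrac12L|\nabla u|^2-\nabla u\cdot\nabla Lu=\tfrac12\Gamma_2(u).\qquad\square
$$

As usual, Bochner's formula rewrites this as
$$\Gamma_2(u)=\|\nabla^2u\|_{\rm HS}^2+(\mathrm{Ric}+\nabla^2V)(\nabla u,\nabla u)-2\,\nabla_{\nabla u}Z\cdot\nabla u.$$

**Proof of (iii).** View $L$ as the matrix with entries $L_{xy}=J_{xy}$ for $y\ne x$ and $L_{xx}=-J_x$. Its rows sum to zero, and all sums below are finite.

Fix $x$. The operators (1) do not change when a constant is added to $u$, so assume $u(x)=0$. Since $\Phi(e^u)=h(u)-1$, Step 3 gives $\Theta_1u(x)=L[h(u)](x)$, which is the first formula, and
$$
\Theta_2u(x)=\big(Le^u(x)\big)^2+\sum_{y,z}L_{xy}L_{yz}\big[h(u(z))-2u(y)e^{u(z)}\big].
$$
We may add $2(e^{u(y)}-1)$ to the bracket, because this does not depend on $z$. The bracket then equals
$$2e^{u_{xy}}h(u_{yz})-h(u_{xz}).$$
The terms with $y=x$ contribute $-J_x\sum_zJ_{xz}h(u_{xz})$. Those with $z=y\ne x$ contribute $\sum_yJ_{xy}J_yh(u_{xy})$. The remaining terms form the double sum in (iii). $\square$

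## 4. Justifying the differentiations

Fix a compact interval $I\subset(0,1)$.

### Manifolds

We use the following standard fact.

> Let $L=\frac12\Delta+b\cdot\nabla$, with $b\in C^3$, on a compact connected manifold without boundary. If $v\in L^2$ is nonnegative and nonzero, then $P_sv>0$ for $s>0$, and $s\mapsto P_sv$ is a smooth curve from $(0,\infty)$ to $C^4(\mathcal X)$.

Indeed, the semigroup is analytic on $L^2$, so the curve is smooth in the domain of every power of $L$ [K, Ch. IX]. (For $Z=0$ this is the spectral theorem.) Since $b\in C^{2,\alpha}$, the elliptic $L^p$ and Schauder estimates embed the domain of a high power of $L$ in $C^4$ [GiT, Chs. 6 and 9]. Positivity follows from the strong maximum principle.

Thus $g_0$ and $f_1$ are bounded, so $c$ is finite. Also $g_t$ is bounded away from zero for $t\in I$. Hence $\Phi(g_t)$ is a smooth curve in $C^4$, on which $\partial_t$ and $L$ commute, and $(\partial_t+L)\Phi(g_t)$ is a smooth curve in $C^2$. Both curves lie in the domain of $L$, so the product rule gives (4) in $L^2(m)$. Pairing with $f_0\in L^2(m)$ gives (6). This proves (i) in (M). $\square$

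### Graphs

By irreducibility, $m$ and $g_t$ (for $t<1$) are positive everywhere. Choose $K>\sup_xJ_x$. Then $Q=\mathrm{Id}+L/K$ is a stochastic matrix, and we have the usual Poisson series
$$
P_s=e^{-Ks}\sum_{k\ge0}\frac{(Ks)^k}{k!}Q^k.\tag{7}
$$
Below, $t\in I$ and $i,j\in\{0,1,2\}$. Constants $C$ depend only on $K$ and $I$. The estimates hold for every nonzero $g_1\ge0$ in $L^2(m)$, without normalisation.

**A pointwise bound.** By (7), $g_t=\sum_ka_k(t)v_k$, where
$$
a_k(t)=e^{Kt}(1-t)^k,\qquad v_k=e^{-K}\frac{K^k}{k!}Q^kg_1\ge0,\qquad \sum_kv_k=g_0.
$$
The coefficients $a_k$ decay geometrically in $k$, uniformly on $I$. So
$$|a_k^{(j)}|\le C(1+k)^2a_k\le C\sqrt{a_k}.$$
We may therefore differentiate term by term, and Cauchy–Schwarz gives
$$
|\partial_t^jg_t|\le C\sum_k\sqrt{a_k}\,v_k\le C\sqrt{g_tg_0}.\tag{8}
$$
In particular, $g_t\le Cg_0$ and $(\partial_tg_t)^2/g_t\le Cg_0$. The first two time derivatives of $\Phi(g)$ are $\dot g\log g$ and $\ddot g\log g+\dot g^2/g$. Since $|\Phi(r)|\le1+r^2$ and $\sqrt r\,|\log r|\le1+r$, we obtain
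$$
|\partial_t^j\Phi(g_t)|\le C(1+g_0^2).\tag{9}
$$

**Proof of (4).** Let $|L|$ be the matrix $(|L_{xy}|)$, so that $|L|\le K(\mathrm{Id}+Q)$ entrywise. By (7), $|L|^i\le CP_1$ and $P_t\le e^KP_1$. Hence
$$
|\partial_t^iP_t|\le P_t|L|^i\le CP_2\quad\text{entrywise}.\tag{10}
$$
Put $W=P_2(g_0^2)$. Then $\int W\,dm=\|g_0\|_2^2\le\|g_1\|_2^2$, so $0<W<\infty$ everywhere.

By (9) and (10), the series $\sum_yP_t(x,y)\Phi(g_t(y))$ and its first two termwise derivatives are dominated term by term by
$$C\sum_yP_2(x,y)\big(1+g_0(y)^2\big)=C\big(1+W(x)\big).$$
Thus $\Lambda_t(x)$ is $C^2$ in $t$, and (4) holds. The same bounds, with $-\Phi(g_0)\le1$, give
$$
S_t:=\Lambda_t+\sum_{n=1}^2P_t\big|(\partial_t+L)^n\Phi(g_t)\big|\le C(1+W).\tag{11}
$$

**Proof of (6).** The function $f_0W$ need not be integrable, but (11) improves by scaling. Replace $g_1$ by $\lambda g_1$, with $\lambda>0$. We have
$$\Phi(\lambda r)=\lambda\Phi(r)+(\lambda\log\lambda)\,r.$$
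The linear term contributes nothing to $S_t$, because $P_tg_t=g_0$ and $(\partial_t+L)g_t=0$. So $S_t$ is multiplied by $\lambda$, while $W$ is multiplied by $\lambda^2$. Thus $S_t\le C(\lambda^{-1}+\lambda W)$ for every $\lambda>0$. Choosing $\lambda=W(x)^{-1/2}$ at each point $x$ gives
$$
S_t\le 2C\sqrt W .
$$
Finally,
$$\int f_0\sqrt W\,dm\le\|f_0\|_2\|g_1\|_2<\infty.$$
By dominated convergence and Fubini's theorem, $\int f_0\Lambda_t\,dm$ is finite and $C^2$, and (6) holds with absolutely convergent integrals.

The same applies to the reversed walk. By (3), $H$ is therefore the sum of a constant $c\in(-\infty,+\infty]$ and a finite $C^2$ function whose derivatives are given by (2). This proves (i) in (G) and completes the proof of the theorem. $\square$

## 5. Two remarks on infinite graphs

**Remark 1 (finiteness).** Assumptions 1.6 of [L] require $\log_+f_0(X_0)+\log_+g_1(X_1)$ to be integrable under $f_0(X_0)g_1(X_1)R$. This implies $c<\infty$, because Jensen's inequality gives $\Phi(g_0)\le P_1(g_1\log_+g_1)$, and likewise for $f_1$.

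Hypothesis (G) alone does allow $H\equiv+\infty$. On $\{1,2,\dots\}$, take
$$J_{k,k+1}=1,\qquad J_{k+1,k}=2,\qquad m(k)=2^{-k},\qquad f_0(k)=g_1(k)=a\,2^{k/2}/k,$$
where $a$ is the normalising constant. These data are in $L^1(m)\cap L^2(m)$. Since $P_s=P_s^*\ge e^{-3s}\mathrm{Id}$ entrywise, we have $f_tg_t(k)\ge e^{-3}a^2\,2^k/k^2$. The series for $H(t)$ then diverges by comparison with $\sum1/k$.

**Remark 2 (all derivatives).** In (G), if $H$ is finite, then it is smooth on $(0,1)$, and for every $n\ge1$
$$
H^{(n)}(t)=\int f_t\,(\partial_t+L)^n\Phi(g_t)\,dm+\int g_t\,(\partial_t-L^*)^n\Phi(f_t)\,dm .
$$
Indeed, Hölder's inequality in place of Cauchy–Schwarz in (8) gives $|\partial_t^jg_t|\le C_{j,r}\,g_t^{1-1/r}g_0^{1/r}$ for all $j$ and all $r\ge2$. Apart from $(\partial_t^jg)\log g$, each term of $\partial_t^j\Phi(g)$ is a constant times $g^{1-r}$ times a product of $r\ge2$ derivatives of $g$. Such a term is $O(g_0)$. So (9) holds for every $j$, with a constant depending on $j$, and the rest of the proof is unchanged.
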